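\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}{Question}
\newtheorem{conj}{Conjecture}
\newtheorem{thmintro}{Result}

\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{Ordinary flats in oriented matroids\\ and corner peelings of Pasch graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Murty conjectured that every simple Oriented Matroid (OM) has an ordinary hyperplane. This would extend Hansen's higher-dimensional Sylvester--Gallai Theorem to arrangements of pseudospheres.

Our first main result is that the conjecture holds up to an additive constant for OMs excluding any fixed uniform minor: they have an ordinary flat whose corank is bounded independently of their rank. If the excluded minor is the line $U_{2,\ell+2}$, the bound is $O(\log \ell)$. More generally, a minor-closed class of matroids that omits some uniform matroid has such a bound if and only if it does not contain all matroids representable over some finite field.

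Our second main result is that every Pasch graph has a corner peeling, which answers a question of Knauer and Marc. Equivalently, corner peelings exist whenever the halfspaces of a partial cube have Helly number at most three. This fails for Helly number four.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{partial cube} is a graph that embeds isometrically into a hypercube. Prominent examples are the tope graphs of Oriented Matroids (OMs) and of Complexes of Oriented Matroids (COMs)~\cite{BCK18}. Knauer and Marc~\cite{KM23} used these graphs to ask how much of the geometry of hyperplane arrangements survives without coordinates. Two of the conjectures they considered, those of Las Vergnas and of Cordovil--Las Vergnas, have since been refuted by Gu and Knauer~\cite{GK26}. Here we give positive results on two other problems from~\cite{KM23}.

The first one concerns the Sylvester--Gallai Theorem. A flat of a simple matroid $M$ is \emph{ordinary} if it has the form $F\cup\{e\}$, where $F$ is a flat and $e\notin F$. The \emph{corank} of a flat $F$ is $r(M)-r(F)$. In the tope graph of an OM of rank $r$, an ordinary flat of corank $c$ yields a convex subgraph $K_2\,\square\,A$, where $A$ is antipodal of rank $r-c-1$. The following is recorded in Mandel's thesis~\cite{Man82}.

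\begin{conj}[Murty]\label{conj:murty}
Every simple OM of rank at least $2$ has an ordinary flat of corank $1$.
\end{conj}

In rank $3$ this is the Sylvester--Gallai Theorem for pseudolines, see~\cite{KR72}. For realizable OMs it was proved by Motzkin~\cite{Mot51} in rank $4$ and by Hansen~\cite{Han65} in every rank. Mandel~\cite{Man82} extended it to the class that now carries his name. All members of that class have simplicial topes, and by~\cite{GK26} general OMs need not have any. Results for other classes of matroids find special flats of prescribed rank in a matroid of much larger rank. For instance, Geelen and Kroeker~\cite{GK22} obtain an ordinary flat of rank $k$ in complex-representable matroids of rank exponential in $k$. Ge~\cite{Ge26} determines the unavoidable flats of matroids excluding a uniform minor.

We find ordinary flats at the other end of the lattice of flats, within a constant of the corank predicted by Murty. As usual, $U_{s,t}$ is the uniform matroid of rank $s$ on $t$ elements.

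\begin{thmintro}\label{res:om}
For every $s$ there is $c$ such that every simple OM without a $U_{s,2s}$-minor has an ordinary flat of corank at most $c$. Every simple OM without a $U_{2,\ell+2}$-minor, $\ell\geq 2$, has an ordinary flat of corank at most $96\log_2\ell+840$.
\end{thmintro}

See Corollary~\ref{cor:om} and Theorem~\ref{thm:lines}. These classes are not contained in Mandel's. The counterexamples of~\cite{GK26} are built from orientations of $U_{4,13}$ by parallel connections, so they have no $U_{2,12}$-minor, whatever their rank. We do not settle Conjecture~\ref{conj:murty} itself, since our bound is larger than $1$ and depends on the excluded minor.

The main step does not use an orientation. We show that a matroid without ordinary flats of small corank has an exponentially dense minor of small rank (Theorem~\ref{thm:dense}). With a theorem of Geelen and Nelson~\cite{GN15} this gives an exact answer for a wide range of classes (Theorem~\ref{thm:classes}).

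\begin{thmintro}\label{res:classes}
Let $\mathcal M$ be a minor-closed class of matroids that omits some uniform matroid. The simple members of $\mathcal M$ have ordinary flats of bounded corank if and only if there is no finite field $\mathbb F$ such that $\mathcal M$ contains all $\mathbb F$-representable matroids.
\end{thmintro}

The second problem concerns \emph{corner peelings}, which take a COM apart through a sequence of smaller COMs. For Lopsided Sets (LOPs) they give unlabeled sample compression schemes of size equal to the VC-dimension, but there are LOPs without any corner~\cite{CCMW22,Hal04}. Knauer and Marc proved by two different arguments that COMs of rank $2$ and hypercellular graphs have corner peelings. They asked whether this extends to the common generalization formed by the \emph{Pasch graphs}~\cite[Question~1]{KM23}. These are the partial cubes in which any two disjoint non-empty convex sets lie in complementary halfspaces~\cite{Che94}. The answer is yes (Theorem~\ref{thm:pasch}).

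\begin{thmintro}\label{res:pasch}
Every Pasch graph has a corner peeling. The peeling can be chosen to pass through any prescribed convex subgraph.
\end{thmintro}

Sections~\ref{sec:flats} and~\ref{sec:pasch} are independent of each other.

\section{Preliminaries}\label{sec:prel}

All graphs and matroids are finite, and all matroids have positive rank. Flats and minors of an OM are those of its underlying matroid. For background we refer to~\cite{BLSWZ99}. A \emph{line} of a simple matroid is a flat of rank $2$, and it is \emph{long} if it has at least three elements. For a flat $F$ of $M$ and $e\notin F$ we write
\[
[e]_F=\cl(F\cup\{e\})\setminus F
\]
for the parallel class of $e$ in $M/F$. Thus $F\cup\{e\}$ is a flat exactly if $[e]_F=\{e\}$.

\begin{obs}\label{obs:mono}
If $X\subseteq F$ are flats and $e\notin F$, then $[e]_X\subseteq[e]_F$.
\end{obs}
\begin{proof}
An element $z\in[e]_X$ lies in $\cl(F\cup\{e\})$. It is not in $F$, because $e\in\cl(X\cup\{z\})$.
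\end{proof}

Let $\tau_a(M)$ be the least number of sets of rank at most $a$ that cover $M$. We use two density theorems.

\begin{thm}[\cite{GN15}]\label{thm:GN}
Let $a\geq1$ and let $\mathcal M$ be a minor-closed class of matroids that does not contain all uniform matroids of rank $a+1$. Then either $\mathcal M$ contains all $\mathrm{GF}(q)$-representable matroids for some prime power $q$, or there is $n$ such that $\tau_a(M)\leq r(M)^n$ for all $M\in\mathcal M$.
\end{thm}

\begin{thm}[\cite{Kun93}]\label{thm:kung}
For $\ell\geq2$, a simple matroid of rank $r$ without a $U_{2,\ell+2}$-minor has at most $(\ell^r-1)/(\ell-1)$ elements.
\end{thm}

Now let $G$ be a partial cube with vertex set $V\subseteq\{+,-\}^E$, where no coordinate is constant. We identify induced subgraphs with their vertex sets. Each coordinate splits $V$ into two \emph{halfspaces}. We denote halfspaces by $u,v,w,z$ and their complements by $\bar u,\bar v,\bar w,\bar z$. A coordinate \emph{crosses} a set if both of its halfspaces meet the set. An edge is \emph{across} $u$ if exactly one of its ends is in $u$. The convex sets are the intersections of halfspaces. In particular, the \emph{interval} $I(x,y)$, formed by all shortest $x,y$-paths, is the intersection of the halfspaces containing $x$ and $y$.

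Two facts will be used without mention. A convex set that meets $u$ and $\bar u$ contains an edge across $u$. Such an edge is across no halfspace other than $u$ and $\bar u$.

A COM is a set of \emph{covectors} $\mathcal L\subseteq\{+,-,0\}^E$ satisfying the following axioms, where $(X\circ Y)_e$ equals $X_e$ if $X_e\neq0$ and equals $Y_e$ otherwise.
\begin{itemize}
\item[(FS)] If $X,Y\in\mathcal L$, then $X\circ-Y\in\mathcal L$.
\item[(SE)] If $X,Y\in\mathcal L$ and $X_eY_e=-$, then some $Z\in\mathcal L$ has $Z_e=0$ and $Z_f=(X\circ Y)_f$ whenever $X_fY_f\neq-$.
\end{itemize}
By (FS), $\mathcal L$ is closed under $\circ$. We identify a simple COM with its \emph{tope graph}, the partial cube formed by its covectors without zeros. For $X\in\mathcal L$, the topes $X\circ x$ with $x\in V$ form a convex subgraph, which is crossed exactly by the zero coordinates of $X$. By~\cite{KM20} these are precisely the \emph{antipodal} subgraphs, that is, the convex subgraphs $H$ such that for every $x\in H$ there is $y$ with $H=I(x,y)$.

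Corners of OMs are defined in~\cite{KM23} by means of extensions in general position. We only need them for Cartesian products of edges and even cycles, which we call \emph{cells}. A single vertex counts as a cell and as its own corner. A set $D$ is a \emph{corner} of a COM if only one maximal antipodal subgraph $H$ meets $D$, and $D$ is a corner of $H$. A \emph{corner peeling} of $G$ is an ordered partition $D_1,\dots,D_k$ of $V$ in which each $D_i$ is a corner of $G\setminus(D_1\cup\dots\cup D_{i-1})$.

\begin{prop}[{\cite[Section~5]{KM23}}]\label{prop:KM}
\leavevmode
\begin{enumerate}[(i)]
\item The corners of $K_2$ are its vertices, and the corners of $C_{2n}$ are its paths with $n-1$ vertices. The corners of a cell are the products of corners of its factors.
\item If $D$ is a corner of a COM $G$ with at least two vertices, then $G\setminus D$ is an isometric subgraph of $G$ and a COM.
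\end{enumerate}
\end{prop}

\begin{prop}[\cite{Che94,CKM20,KM20}]\label{prop:CKM}
The class of Pasch graphs is closed under taking convex subgraphs and under contracting all edges of a coordinate. Every Pasch graph is a COM, and its antipodal subgraphs are cells.
\end{prop}

\section{Ordinary flats of bounded corank}\label{sec:flats}

We look for a parallel class of size one in a contraction of small rank. A parallel class can be split by contracting fewer elements, but this raises the rank. The task is to lower the rank again while keeping one of the pieces intact.

The plan of taking a smallest class and improving it by an exchange comes from the work of Hu, Wu, Li and Wang~\cite{HWLW17} on teaching sets. Their exchange drops coordinates of a teaching set. Ours contracts arbitrary elements, chosen for all pieces at once.

\subsection{Splitting a smallest parallel class}

Let $b\geq1$ be an integer. We call a simple matroid $N$ \emph{$b$-saturated} if it has an independent, non-spanning set $T$ with the following property: for every element $y\notin\cl(T)$ there are more than $b$ elements $t\in T$ such that the line $\cl(\{y,t\})$ is long.

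\begin{prop}\label{prop:exchange}
If a simple matroid $M$ has no ordinary flat of corank at most $6b$, then it has a $b$-saturated minor of rank less than $6b$.
\end{prop}
\begin{proof}
Suppose that there is no such minor. Single elements are ordinary flats, so $r(M)>6b$. Among all flats $F$ of corank at most $4b$ and all $e\notin F$, choose a pair for which $K=[e]_F$ is smallest. By Observation~\ref{obs:mono} we may assume that $F$ has corank exactly $4b$.

We first split $K$. Take an independent set $T\subseteq K$ of size $\min\{r(K),2b\}$. Since $F\cup T$ spans the flat $F\cup K$, there is $B\subseteq F$ such that $B\cup T$ is a basis of $F\cup K$. The flat $X=\cl(B)$ is contained in $F$ and has corank $4b-1+|T|$.

If $T$ spans $K$, then $r(X\cup K)=r(X)+r(K)$. Hence $(M/X)|K=M|K$, which is simple. As $[e]_X\subseteq K$, this gives $[e]_X=\{e\}$. So $X\cup\{e\}$ is an ordinary flat of corank at most $6b-2$, which is excluded. Therefore $|T|=2b$ and $X$ has corank $6b-1$. Since $T$ is independent in $M/X$, Observation~\ref{obs:mono} yields
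\begin{equation}\label{eq:smaller}
[t]_X\subsetneq K\qquad\text{for every }t\in T.
\end{equation}

Next we extend $B\cup T$ to a basis of $M$ by elements $y_1,\dots,y_{4b-1}$. Suppose that $y_1,\dots,y_{i-1}$ have been chosen, and put $B_i=B\cup\{y_1,\dots,y_{i-1}\}$. Let $N_i$ be a simplification of $M/B_i$ that contains $T$. Its rank is $6b-i>2b$, so $T$ is independent and non-spanning in $N_i$. Since $N_i$ is not $b$-saturated, it has an element $y_i$ outside the closure of $T$ that spans a long line of $N_i$ with at most $b$ elements of $T$. We say that $y_i$ \emph{hits} these elements.

In total there are fewer than $4b^2$ hits. Hence some $t\in T$ is hit at most $2b-1$ times. Let $Y$ consist of those $y_i$ that do not hit $t$. Then $|Y|\geq2b$, so the flat $F'=\cl(B\cup Y)$ has corank at most $4b-1$. It does not contain $t$. We claim that
\begin{equation}\label{eq:same}
[t]_{F'}\subseteq[t]_X.
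\end{equation}
Together with~\eqref{eq:smaller}, this contradicts the choice of $K$.

To prove~\eqref{eq:same}, let $z\in[t]_{F'}\setminus\{t\}$. Let $C$ be the fundamental circuit of $z$ with respect to the independent set $B\cup Y\cup\{t\}$. Since $z\notin F'$, we have $t\in C$. Suppose that $C$ meets $Y$, and let $i$ be the largest index with $y_i\in C$. The set $B_i\cup\{y_i,t\}$ is independent and contains $C\setminus\{z\}$. Thus $C$ is the only circuit in $B_i\cup\{y_i,t,z\}$, and so $\{y_i,t,z\}$ is a circuit of $M/B_i$. This means that $y_i$ hits $t$, although $y_i\in Y$. Hence $C\subseteq B\cup\{t,z\}$, and $z\in[t]_X$.
\end{proof}

A graph of minimum degree $d$ inside a hypercube has at least $2^d$ vertices. The usual proof of this fact adapts to saturated matroids.

\begin{lem}\label{lem:cube}
If $N$ is $b$-saturated, then $\tau_a(N)\geq2^{b+2-a}$ for every $a\geq1$.
\end{lem}
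\begin{proof}
Let $T$ be as in the definition. Call a non-empty set $P$ disjoint from $\cl(T)$ \emph{$d$-rich} if for every $y\in P$ there are at least $d$ elements $t\in T$ such that $\cl(\{y,t\})$ contains a second element of $P$. A line through $y\notin\cl(T)$ meets $\cl(T)$ in at most one element, so the complement of $\cl(T)$ is $(b+1)$-rich. It therefore suffices to show that flats $F_1,\dots,F_m$ covering a $d$-rich set $P$ satisfy
\[
\sum_{j=1}^m2^{r(F_j)}\geq2^{d+1}.
\]

We use induction on $d$. The case $d=0$ is clear. For $d\geq1$ choose distinct $y,y'\in P$ on a line with some $t\in T$. Put $T_0=T\setminus\{t\}$, $A=\cl(T_0\cup\{y\})$ and $A'=\cl(T_0\cup\{y'\})$. Since $T\cup\{y\}$ is independent, $t\notin A$, and hence $y'\notin A$. So $A$ and $A'$ are distinct flats covering $\cl(T_0)$, and they intersect in $\cl(T_0)$. In particular $P\cap A$ and $P\cap A'$ are disjoint. Both are $(d-1)$-rich, because $A$ and $A'$ are flats containing $T_0$.

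Cover $P\cap A$ by those flats $F_j\cap A$ that meet it, and do the same for $A'$. If $F_j$ is used in both covers, then it lies in neither $A$ nor $A'$, so both intersections have rank less than $r(F_j)$. Thus every $F_j$ contributes at most $2^{r(F_j)}$ to the two sums together. By induction each of the two sums is at least $2^d$.
\end{proof}

Proposition~\ref{prop:exchange} and Lemma~\ref{lem:cube} give the main theorem of this section.

\begin{thm}\label{thm:dense}
Let $M$ be a simple matroid and $b\geq1$ an integer. Then $M$ has an ordinary flat of corank at most $6b$, or it has a simple minor $N$ of rank less than $6b$ with $\tau_a(N)\geq2^{b+2-a}$ for all $a\geq1$. In the second case $N$ has at least $2^{b+1}$ elements.
\end{thm}

The linear dependence of the corank on $b$ is necessary. The binary projective geometry of rank $b+1$ has fewer than $2^{b+1}$ elements, and its only ordinary flats are single elements, which have corank $b$.

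\subsection{Excluding a uniform minor}

\begin{thm}\label{thm:classes}
Let $\mathcal M$ be a minor-closed class of matroids that omits some uniform matroid. The following are equivalent.
\begin{enumerate}[(i)]
\item There is $c$ such that every simple $M\in\mathcal M$ has an ordinary flat of corank at most $c$.
\item There is no prime power $q$ such that $\mathcal M$ contains all $\mathrm{GF}(q)$-representable matroids.
\end{enumerate}
\end{thm}
\begin{proof}
Every ordinary flat of a projective geometry of rank $r$ has corank $r-1$. So (i) implies (ii).

Assume (ii). Every uniform matroid is a minor of one of rank at least $2$, so $\mathcal M$ omits a uniform matroid of rank $a+1$ for some $a\geq1$. By Theorem~\ref{thm:GN} there is $n$ with $\tau_a(N)\leq r(N)^n$ for all $N\in\mathcal M$. Choose $b$ with $(6b)^n<2^{b+2-a}$. Then the second case of Theorem~\ref{thm:dense} does not occur in $\mathcal M$, and (i) holds with $c=6b$.
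\end{proof}

Orientable matroids form a minor-closed class. It contains no projective plane, because every simple OM of rank $3$ has a line with two elements~\cite{KR72}. We conclude:

\begin{cor}\label{cor:om}
For every $s$ there is $c$ such that every simple OM without a $U_{s,2s}$-minor has an ordinary flat of corank at most $c$.
\end{cor}

\subsection{Excluding a line}

An explicit constant needs an explicit density bound. For complex-representable matroids such bounds come from the method of design matrices~\cite{BDWY11}, and Kroeker and Lund~\cite{KL26} have found the sharp one. They bound the sum of squared inner products of suitably normalized vectors from above, and use collinear triples to bound it from below.

We follow this scheme with a matrix built from the chirotope in place of the Gram matrix. The upper bound is then the Pauli principle for alternating tensors, see~\cite{Col63}. Its short proof is included.

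\begin{lem}\label{lem:dirac}
A simple OM of rank $r\geq2$ with $n$ elements has an element that lies on at least $(1-9/r)n$ lines.
\end{lem}
\begin{proof}
Let $\chi\colon E^r\to\{-1,0,1\}$ be a chirotope, and let $Z$ be the sum of the squares of its values. Define an $E\times E$ matrix by
\[
A_{xy}=\frac rZ\sum_{Y\in E^{r-1}}\chi(x,Y)\chi(y,Y).
\]
It is positive semidefinite and has trace $r$. Let $v_1,\dots,v_n$ be an orthonormal basis of eigenvectors, and write $\chi=\sum c_{i_1\dots i_r}\,v_{i_1}\otimes\dots\otimes v_{i_r}$. The coefficients are alternating and their squares sum to $Z$. So the eigenvalue of $v_j$ is
\[
\frac rZ\sum_{i_2,\dots,i_r}c_{ji_2\dots i_r}^2
=\frac1Z\sum_{(i_1,\dots,i_r)\text{ containing }j}c_{i_1\dots i_r}^2\leq1.
\]
It follows that $\sum_{x,y}A_{xy}^2=\operatorname{tr}(A^2)\leq r$.

Let $L$ be a long line and put $m_L=\max_{e\in L}A_{ee}$. Any three elements $x,y,z\in L$ form a circuit, say with signs $s_x,s_y,s_z$. For each $Y$ the map $e\mapsto\chi(e,Y)$ is zero or a cocircuit. By orthogonality, the triple
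\[
\bigl(s_x\chi(x,Y),\ s_y\chi(y,Y),\ s_z\chi(z,Y)\bigr)
\]
is zero or contains both signs. In the first case $\chi(\cdot,Y)$ vanishes on all of $L$. In the second case the three pairwise products of the entries sum to $-1$. Summing over $Y$ gives
\[
s_xs_yA_{xy}+s_ys_zA_{yz}+s_xs_zA_{xz}\leq-m_L,
\]
and hence $A_{xy}^2+A_{yz}^2+A_{xz}^2\geq m_L^2/3$. Averaging over the triples in $L$, we obtain the following bound for the sum over ordered pairs:
\[
\sum_{x,y\in L,\ x\neq y}A_{xy}^2\geq\frac{|L|(|L|-1)}9\,m_L^2\geq\frac{|L|-1}9\sum_{x\in L}A_{xx}^2.
\]

Let $d(x)$ count the elements $y\neq x$ that span a long line with $x$, and let $d$ be the minimum of $d(x)$. Every pair lies on only one line. Thus, by the Cauchy--Schwarz inequality,
\[
r\geq\sum_{x}A_{xx}^2\Bigl(1+\frac{d(x)}9\Bigr)\geq\frac{r^2}n\Bigl(1+\frac d9\Bigr).
\]
So $d\leq9n/r-9$. An element attaining $d$ lies on at least $n-1-d\geq(1-9/r)n$ lines.
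\end{proof}

\begin{thm}\label{thm:lines}
For $\ell\geq2$, every simple OM without a $U_{2,\ell+2}$-minor has an ordinary flat of corank at most $96\log_2\ell+840$.
\end{thm}
\begin{proof}
Let $n_r$ be the largest size of a simple OM of rank $r$ without a $U_{2,\ell+2}$-minor. Theorem~\ref{thm:kung} gives $n_r\leq2\ell^8$ for $r\leq9$. For $r\geq10$, contract the element from Lemma~\ref{lem:dirac} and simplify. This shows $n_r\leq\frac r{r-9}\,n_{r-1}$, and therefore $n_r\leq2\ell^8\binom r9$.

Put $b=\max\{140,\lceil16\log_2\ell\rceil\}$. Then $\ell^8\leq2^{b/2}$ and $\binom{6b}9\leq28b^9<2^{b/2}$. So $n_r<2^{b+1}$ for all $r<6b$. By Theorem~\ref{thm:dense} there is an ordinary flat of corank at most $6b\leq96\log_2\ell+840$.
\end{proof}

\section{Corner peelings of Pasch graphs}\label{sec:pasch}

Removing a corner can destroy the Pasch property, as already happens for the $4$-cube. We therefore remove whole convex sets, called cones. A cone that is not yet a corner will be cut by a halfspace into two parts. One part is again a cone, and the other is a cone of a smaller Pasch graph. The idea of shrinking a region until it cannot be cut further goes back to Levi's proof that pseudoline arrangements have triangles~\cite{Lev26}.

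\subsection{First definitions and basic results}

The \emph{Helly number} of the halfspaces of $G$ is the least $h$ such that every family of halfspaces with empty intersection has such a subfamily with at most $h$ members. The next lemma is close to the description of Pasch graphs by excluded minors~\cite{Che94,CKM20}.

\begin{lem}\label{lem:helly}
A partial cube is a Pasch graph if and only if its halfspaces have Helly number at most $3$.
\end{lem}
\begin{proof}
Let $u_1,\dots,u_k$ with $k\geq4$ be a minimal family with empty intersection. Pass to the convex subgraph $u_5\cap\dots\cap u_k$ and contract all coordinates except those of $u_1,\dots,u_4$. For each $i\leq 4$, the resulting graph has a vertex that lies in $\bar u_i$ and in the other three halfspaces. Hence each of the four coordinates crosses one of the disjoint convex sets $u_1\cap u_2$ and $u_3\cap u_4$. So no halfspace separates them. By Proposition~\ref{prop:CKM} the original graph is not Pasch.

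Conversely, let the Helly number be at most $3$, and write two disjoint non-empty convex sets as intersections of halfspaces. At most three of these halfspaces have empty intersection. One of the two sets contributes exactly one of them, and this halfspace misses the other set.
\end{proof}

For the rest of the section $G$ is a Pasch graph. Let $\sigma$ be a set of halfspaces. Its \emph{orthants} are the sets
\[
O_\rho=\bigcap_{u\in\rho}\bar u\ \cap\bigcap_{u\in\sigma\setminus\rho}u\qquad(\rho\subseteq\sigma).
\]
We abbreviate $O_{\{u\}}$ and $O_{\{u,v\}}$ by $O_u$ and $O_{uv}$. Note that $O_\rho\cup O_{\rho\cup\{u\}}$ is convex. The set $C=O_\emptyset$ is a \emph{cone} with \emph{walls} $\sigma$ if
\begin{enumerate}[(C1)]
\item all orthants of $\sigma$ are non-empty, and
\item any two vertices outside $C$ are joined by a shortest path of $G$ that avoids $C$.
\end{enumerate}
For example, $V$ is a cone without walls, and every halfspace is a cone with one wall.

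A halfspace is \emph{thin} for $C$ if it meets $C$ and contains no orthant. A thin halfspace is neither a wall nor the complement of a wall, and its complement meets every orthant.

\begin{lem}\label{lem:terminal}
Let $C$ be a cone without a thin halfspace. Then $C$ is a corner of a convex cell $H$ of $G$ that contains all neighbors of $C$.
\end{lem}
\begin{proof}
Order the coordinates of the walls. We claim that every sign vector on these coordinates that vanishes exactly on the first $j$ of them extends to a covector. For $j=0$ this is (C1). For the step from $j-1$ to $j$, apply (SE) to extensions of two such vectors that differ only in coordinate $j$. In the end we get a covector $X$ that vanishes on all walls. Its antipodal subgraph $H=\{X\circ x\mid x\in V\}$ meets every orthant. By Proposition~\ref{prop:CKM}, $H$ is a cell.

Consider an edge with an end in $C$. Its coordinate either belongs to a wall or crosses $C$. In the second case neither of its halfspaces is thin, so each contains an orthant. In both cases the coordinate crosses $H$. Since $H$ is convex, such an edge cannot leave $H$. As $C$ is connected and meets $H$, the cell $H$ contains $C$ and all its neighbors.

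Write $H=H_1\,\square\,\cdots\,\square\,H_m$ with edges and even cycles as factors. The walls split into sets $\sigma_i$ of halfspaces of the factors, and $C$ is the product of the sets $C_i=\bigcap\sigma_i\subseteq H_i$. The copy of $H_i$ through a vertex of $C$ is convex in $G$. It follows that $C_i$ is a cone of $H_i$ with walls $\sigma_i$. It has no thin halfspace, since the corresponding halfspace of $G$ would be thin for $C$.

If $\sigma_i$ were empty, every halfspace of $H_i$ would be thin. So if $H_i$ is an edge, then $C_i$ is a vertex. Let $H_i$ be a cycle of length $2n$. If it had only one wall, the halfspaces of its other coordinates would be thin. Three coordinates of a cycle take only six sign patterns, so (C1) gives $|\sigma_i|=2$. Thus $C_i$ is a path with at most $n-1$ vertices. By (C2) its complement is a path with at most $n$ edges, so $C_i$ has exactly $n-1$ vertices. By Proposition~\ref{prop:KM}(i), $C$ is a corner of $H$.
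\end{proof}

\subsection{Splitting and peeling cones}

\begin{lem}\label{lem:split}
Let $C$ be a cone with a thin halfspace. Then there is a thin halfspace $w$ such that $C\cap w$ is a cone of $G$ and $C\cap\bar w$ is a cone of the subgraph $\bar w$.
\end{lem}
\begin{proof}
Let $\sigma$ be the set of walls. For a thin halfspace $w$ put
\[
A(w)=\{u\in\sigma\mid w\cap O_u\neq\emptyset\}.
\]
We first show that
\begin{equation}\label{eq:orthants}
w\cap O_\rho\neq\emptyset\qquad\text{for all }\rho\subseteq A(w).
\end{equation}
By Lemma~\ref{lem:helly} and (C1), it is enough to check that $w$ meets the intersection of any at most two of the halfspaces defining $O_\rho$. If at most one of them is the complement of a wall, then $w\cap C$ or a set $w\cap O_u$ provides a vertex. Otherwise they are $\bar u$ and $\bar v$ with distinct $u,v\in A(w)$. By (C2), there is a shortest path from a vertex of $w\cap O_u$ to a vertex of $w\cap O_v$ that avoids $C$. It stays in $w$ and in all walls other than $u$ and $v$. No edge joins $O_u$ to $O_v$, so the path meets $O_{uv}$. This proves~\eqref{eq:orthants}.

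Choose a thin halfspace $w$ for which $A=A(w)$ has minimum size and, subject to this, $w\cap O_A$ has minimum size.

\medskip\noindent
\emph{Claim. Let $u\in\sigma$, and let $z$ be $V$ or a halfspace. If $z$ meets $C$ and $O_u$, and $z\cap\bar u\subseteq w$, then $z=w$.}

\smallskip
Let $\rho\subseteq\sigma\setminus\{u\}$. Since $\bar w$ meets both $O_\rho$ and $O_{\rho\cup\{u\}}$, it contains an edge $pq$ with $p\in O_\rho$ and $q\in O_{\rho\cup\{u\}}$. As $q\in\bar u\cap\bar w$, we have $q\notin z$. The edge is across $u$, and $z$ differs from $u$ and $\bar u$ because it meets both. So also $p\notin z$. Hence $z$ contains no orthant, and it is a thin halfspace.

We have $u\in A(z)$, and $u\in A$ because $z\cap O_u\subseteq w$. Let $v\in A(z)\setminus\{u\}$. By~\eqref{eq:orthants}, $z$ meets $O_v$ and $O_{uv}$, so it contains an edge between them. The end of this edge in $O_{uv}$ lies in $z\cap\bar u\subseteq w$. The edge is across $u$, so its other end is in $w$ too, and $v\in A$. Thus $A(z)\subseteq A$, and the choice of $w$ gives $A(z)=A$.

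Since $u\in A$, we have $z\cap O_A\subseteq w\cap O_A$. By the choice of $w$ these two sets are equal. The orthant $O_A$ meets $w$ by~\eqref{eq:orthants}, and it meets $\bar w$. So it contains an edge across $w$. This edge is also across $z$, with the same end inside. Therefore $z=w$, which proves the claim.

\medskip
We show that $C'=C\cap w$ is a cone with walls $A\cup\{w\}$. The intersection of these halfspaces is connected and contains $C'$. If it were larger, it would contain an edge leaving $C$. The outer end of that edge would lie in $w\cap O_v$ for some $v\in\sigma\setminus A$, against the definition of $A$. So the intersection is $C'$. Condition (C1) follows from~\eqref{eq:orthants} and the fact that $\bar w$ meets every orthant of $\sigma$.

Suppose that (C2) fails for $C'$. Choose $x,y\notin C'$ at minimum distance such that every shortest $x,y$-path meets $C'$. By (C2) for $C$, one of them lies in $C$, say $x$. Then $x\in\bar w$. Since $\bar w$ is convex, $y\in w$, and so $y\notin C$. By minimality, all neighbors of $x$ and of $y$ in $I(x,y)$ belong to $C'$. In particular $y\in O_u$ for some $u\in\sigma$. Moreover, $x$ has no neighbor in the convex set $I(x,y)\cap\bar w$, so this set is $\{x\}$. As $x\in u$, we get
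\[
I(x,y)\cap\bar w\cap\bar u=\emptyset.
\]
Apply Lemma~\ref{lem:helly} to $\bar w$, $\bar u$ and the halfspaces containing both $x$ and $y$. Every subfamily with empty intersection includes $\bar u$, because of $x$, and includes $\bar w$, because of $y$. Hence $z\cap\bar w\cap\bar u=\emptyset$, where $z$ is $V$ or a halfspace containing $x$ and $y$. The claim gives $z=w$. This is impossible, since $x\in z\setminus w$.

Finally, $\bar w$ is convex and meets every orthant of $\sigma$. So the traces of the walls on $\bar w$ satisfy (C1) and (C2) in that subgraph.
\end{proof}

\begin{prop}\label{prop:cone}
Every cone $C$ of $G$ has an ordered partition $D_1,\dots,D_k$ in which each $D_i$ is a corner of the COM $G_i=G\setminus(D_1\cup\dots\cup D_{i-1})$.
\end{prop}
\begin{proof}
We first find a partition with the following property for all $i$.
\begin{itemize}
\item[($*$)] There is a convex cell $H_i$ of $G$ such that $H_i\subseteq G_i$, the set $D_i$ is a corner of $H_i$, and all neighbors of $D_i$ in $G_i$ lie in $H_i$.
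\end{itemize}
We use induction on $|C|$, for all Pasch graphs at once. If there is no thin halfspace, Lemma~\ref{lem:terminal} shows that $D_1=C$ works. Otherwise take $w$ from Lemma~\ref{lem:split}. Both $C\cap w$ and $C\cap\bar w$ are smaller than $C$, and $\bar w$ is a Pasch graph. List the parts obtained for $C\cap w$ in $G$, followed by those obtained for $C\cap\bar w$ in $\bar w$. The cells of the second group are convex in $G$ and avoid $C\cap w$. If a vertex of $C\cap\bar w$ has a neighbor in $w$, then that neighbor is in $C\cap w$ and has already been removed. So ($*$) holds for the whole list.

Now assume inductively that $G_i$ is a COM and an isometric subgraph of $G$. Then $H_i$ is an antipodal subgraph of $G_i$. Let $H'$ be any antipodal subgraph of $G_i$ that contains a vertex $x\in D_i$. Let $X$ and $X'$ be the covectors of $H_i$ and $H'$. The tope
\[
y=(X'\circ-X)\circ x
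\]
of $G_i$ differs from $x$ exactly in the coordinates that cross $H'$ but not $H_i$. If $H'\not\subseteq H_i$, there is such a coordinate. Then the first edge of a shortest $x,y$-path in $G_i$ leaves $H_i$, against ($*$). Hence $H_i$ is the only maximal antipodal subgraph of $G_i$ that meets $D_i$, and $D_i$ is a corner of $G_i$. Proposition~\ref{prop:KM}(ii) continues the induction.
\end{proof}

\begin{thm}\label{thm:pasch}
Let $G$ be a Pasch graph and $G'$ a non-empty convex subgraph. Then $G$ has a corner peeling $D_1,\dots,D_k$ such that $G'=D_j\cup\dots\cup D_k$ for some $j$.
\end{thm}
\begin{proof}
If $G'=G$, apply Proposition~\ref{prop:cone} to the cone $V$. Otherwise some halfspace $u$ is disjoint from $G'$. Remove the cone $u$ by Proposition~\ref{prop:cone}, and continue by induction in the Pasch graph $\bar u$.
\end{proof}

\begin{rem}
The Helly number $3$ cannot be replaced by $4$.
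\end{rem}

Indeed, Hall's example gives a LOP of VC-dimension $3$ without corners~\cite{CCMW22,Hal04}. Take a minimal family of its halfspaces with empty intersection and $k\geq3$ members, and project to their coordinates. The result is a LOP in the $k$-cube that misses one vertex and contains all neighbors of that vertex. Complements of LOPs are LOPs and hence connected~\cite{Law83}, so no other vertex is missing. The projection therefore has VC-dimension $k-1$, and $k\leq4$.

\section{Conclusions and future work}

We have proved Murty's conjecture up to an additive constant for OMs excluding a uniform minor, and we have shown that Pasch graphs have corner peelings. Conjecture~\ref{conj:murty} remains open. A natural next step is to remove the excluded minor.

\begin{quest}
Is there an absolute constant $c$ such that every simple OM has an ordinary flat of corank at most $c$?
\end{quest}

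Proposition~\ref{prop:exchange} does not answer this on its own, because saturated matroids can be realizable. For instance, the vertices of a cube of dimension $b+1$ together with its edge directions at infinity form a $b$-saturated matroid. The proposition does show that any OM without ordinary flats of small corank has a saturated minor of small rank.

For corner peelings, Theorem~\ref{thm:pasch} and Hall's example settle the question in terms of the Helly number. One may ask for a finer boundary, in analogy with Theorem~\ref{thm:classes}.

\begin{quest}
Among the classes of COMs that are closed under convex subgraphs and contractions, which have a corner peeling for every member?
\end{quest}

\end{document}
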